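\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\begin{document}

\begin{center}
{\bf The Weinstein neighbourhood theorem for holomorphic Lagrangian submanifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{center}
{\bf \S 1. Introduction}.
\end{center}

Let $L$ be a compact connected complex manifold of positive dimension. A Lagrangian embedding of $L$ in a holomorphic symplectic manifold $(M,\omega)$ is {\em standard} if the identity of $L$ extends to a holomorphic symplectomorphism from a neighbourhood of the zero section of $T^*L$ onto a neighbourhood of $L$ in $M$. We say that $L$ has the {\em Weinstein property} if all its Lagrangian embeddings are standard. Here $M$ need not be compact, K\"ahler or algebraic.

In the $C^\infty$ category every compact manifold has this property [We]. In the holomorphic category it fails already for a smooth fibre of a non-isotrivial elliptic K3 surface, and the problem is to decide for which $L$ it holds. Amerik and Verbitsky obtained the following.
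\vspace{0.2cm}

{\bf Theorem} ([AV]). {\em If a compact Lagrangian submanifold $L \subset M$ can be bimeromorphically contracted to a point, then $L \cong \mathbf{P}^n$ and the embedding is standard.}
\vspace{0.2cm}

Combined with Grauert's contraction theorem [Gr 1], this gives the Weinstein property for $\mathbf{P}^n$. The contraction supplies the vanishing of $H^1(\mathcal{O})$ near $L$ which Moser's argument needs. By the first assertion, no other $L$ has such a contraction. In this article we solve the problem for all compact homogeneous K\"ahler manifolds and all smooth projective toric varieties, and we give a general criterion.

The proof goes as follows. If $H^1(L, \mathrm{Sym}^k\Theta_L) = 0$ for $k \geq 2$, then the formal neighbourhood of $L$ is that of the zero section. The difficulty is convergence, since the normal bundle is in general neither negative nor positive. Over two affine open subsets of $L$ we have convergent tubular neighbourhoods, and so two Euler vector fields. We normalize the formal isomorphism by a projection of norm $1$ obtained from a Gr\"obner basis (cf. (2.2)--(2.4)). In the resulting recursion the Euler field produces a factor $1/k$ in weight $k$, which compensates for the derivative lost in a Lie bracket. Moser's trick then conjugates the Euler fields, and finally the symplectic forms.

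For a vector bundle $N$ on a projective manifold $L$ we consider the condition
\vspace{0.2cm}

(FG) for some ample line bundle $A$, the $\mathbf{C}$-algebra
$$R = \bigoplus_{j \in \mathbf{Z}}\ \bigoplus_{k \geq 0} H^0(L, A^j \otimes \mathrm{Sym}^k N^*)$$
is finitely generated.
\vspace{0.2cm}

Our results are these two theorems.
\vspace{0.2cm}

{\bf Theorem 1}. {\em
(1) A compact homogeneous K\"ahler manifold has the Weinstein property if and only if it is a flag variety $G/P$.

(2) A smooth projective toric variety has the Weinstein property if and only if any two rays of its fan which are not opposite span a cone of the fan.

(3) A projective manifold $L$ has the Weinstein property if $T^*L$ satisfies (FG) and $H^1(L, \mathrm{Sym}^k\Theta_L) = 0$ for all $k \geq 2$.}
\vspace{0.2cm}

{\bf Theorem 2}. {\em Let $N$ be a vector bundle on a projective manifold $L$ satisfying (FG). Then the zero section satisfies the formal principle. That is, let $L$ be embedded in a complex manifold $M$, and let $\Phi: \hat{N} \to \hat{M}$ be an isomorphism of the formal neighbourhoods of $L$. Then, for every $\ell$, there is a biholomorphism between neighbourhoods of $L$ in $N$ and in $M$ which agrees with $\Phi$ to order $\ell$.}
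\vspace{0.2cm}

Thus, near a Lagrangian Grassmannian, quadric or other flag variety, every holomorphic symplectic manifold is the source of a Springer map. By (2), the blow-up of $\mathbf{P}^n$ at a point has the Weinstein property for $n \geq 3$, although neither its normal bundle nor its conormal bundle is nef. It does not have the property for $n = 2$. We do not know whether (FG) can be omitted in (3).

The formal principle was known for negative normal bundles [Gr 1], for positive ones [CG], for zero sections of globally generated bundles on Fano manifolds [Hw], and for zero sections under small divisor conditions [GS]. Arnold [Ar] showed that it fails for certain line bundles of degree $0$ on an elliptic curve, so Theorem 2 needs some hypothesis. Condition (FG) imposes no sign on $N$. For instance, it holds for every direct sum of line bundles on a Fano manifold, whose Cox ring is finitely generated by [BCHM]. In particular it holds for every vector bundle on $\mathbf{P}^1$.

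Several ingredients come from earlier work. The role of $H^1(\mathrm{Sym}^k\Theta_L)$ for formal neighbourhoods of Lagrangians appears in [KR]. Euler vector fields are conjugated by Moser's trick in [BLM], [Me] and, for holomorphic $\mathbf{C}^*$-actions, in [Nam]. Lemma 3 is an argument of Bayer and Stillman [BS], norms adapted to a monomial order go back to [Gr 2], and the weighted norms in (2.5) are those of Nagumo [Nag].
\vspace{0.2cm}

\begin{center}
{\bf \S 2. Proof of Theorem 2}.
\end{center}

(2.1) We identify $L$ with the zero section of $N$, and write $E$ for the Euler vector field of $N$. For an open set $U \subset L$, let $\mathfrak{g}_k(U)$ be the space of holomorphic vector fields $\xi$ on $N\vert_U$ of {\em weight} $k$, that is, with $[E,\xi] = k\xi$. Take local coordinates $(q,p)$ with $p$ linear on the fibres. Then the coefficients of $\partial/\partial q_i$ and of $\partial/\partial p_i$ in such a $\xi$ are homogeneous polynomials in $p$, of degrees $k$ and $k+1$ respectively. Put $\mathfrak{g}(U) = \prod_{k \geq 1}\mathfrak{g}_k(U)$.

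Let $\mathcal{G}(U)$ be the group of automorphisms of the formal neighbourhood of $U$ in $N$ which induce the identity on $U$ and on its normal bundle. If $a \in \mathcal{G}(U)$ and $\xi$ has weight $k$, then $a_*\xi - \xi$ has only weights $> k$. In particular $a_*E - E \in \mathfrak{g}(U)$. A formal function, vector field or map {\em converges at} $y \in U$ if its expansion in $p$ converges in a neighbourhood of $y$ in $N$.
\vspace{0.2cm}

{\bf Lemma 1}. {\em Let $a \in \mathcal{G}(U)$. If $a_*E$ converges at $y$, then so does $a$.}
\vspace{0.2cm}

{\em Proof}. Shrink $U$ around $y$ and write $a_*E = E + \sum_{k \geq 1} u_k$. For $0 \le t \le 1$ put $X_t = \sum t^{k-1}u_k$ and $E_t = E + tX_t$. Then
$$[E_t, X_t] = \sum kt^{k-1}u_k = \frac{dE_t}{dt}.$$
As $X_t$ vanishes on $U$, its flow $\phi_t$ exists near $U$ for $0 \le t \le 1$. We have $\frac{d}{dt}\phi_t^*E_t = 0$, so $(\phi_1)_*E = a_*E$. Since $X_t$ has positive weights, $\phi_1 \in \mathcal{G}(U)$. The element $\phi_1^{-1}a$ of $\mathcal{G}(U)$ preserves $E$, hence the grading of formal functions. It is therefore the identity. $\square$
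\vspace{0.2cm}

{\bf Lemma 2}. {\em Let $D \subset U$ be a divisor. A formal function along $U$ which converges at every point of $U - D$ converges at every point of $U$.}
\vspace{0.2cm}

{\em Proof}. Around a point of $D$ choose a closed polydisc $\Delta' \times \Delta$, with $\dim \Delta = 1$, such that $D$ misses $\Delta' \times \partial\Delta$. On this compact set the coefficient of $p^\beta$ is bounded by $c^{|\beta|+1}$ for some $c$. By the maximum principle the same bound holds on $\Delta' \times \Delta$. $\square$
\vspace{0.2cm}

(2.2) Replacing $A$ by a power replaces $R$ by a Veronese subring, so we may assume that $A$ is very ample. Choose nonzero $z_0, z_1 \in H^0(L,A)$ whose divisors have no common component. The sets $L_i = \{z_i \neq 0\}$ and $L_{01} = L_0 \cap L_1$ are affine. Let $N_i$ and $N_{01}$ be the restrictions of $N$ to them.

Let $\tilde{N} \to N$ be the pull-back of the $\mathbf{C}^*$-bundle $A^{-1} - \{\mbox{zero section}\}$. It is a smooth quasi-affine variety whose ring of regular functions is $R$. Let $V$ be the $R$-module of regular sections on $\tilde{N}$ of the pull-back of the tangent bundle of $N$. Like $R$, it is bigraded by $j$ and by the weight $k$. We need three facts about it.

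First, $V$ is finitely generated. Indeed, on a quasi-affine variety the dual bundle is generated by finitely many sections, so $V$ embeds in a free $R$-module of finite rank.

Second, $z_1$ is a nonzerodivisor on $V$, and $z_0$ is a nonzerodivisor on $V/z_1V$. Indeed, if $z_0\xi = z_1\eta$, then $\xi/z_1 = \eta/z_0$ is regular outside a set of codimension $\geq 2$, and so lies in $V$.

Third, the parts with $j = 0$ of $V$, of $V[1/z_i]$ and of $V' := V[1/z_0z_1]$ are the spaces of algebraic vector fields on $N$, on $N_i$ and on $N_{01}$.

Choose nonconstant bihomogeneous generators $z_0, z_1, x_1, ..., x_m$ of $R$. Each $x_i$ has either $k > 0$, or $k = 0$ and $j > 0$. So the degree $\deg = j + k_0k$ is positive on all generators when $k_0$ is a large integer. Put $S = \mathbf{C}[z_0,z_1,x_1,...,x_m]$, the polynomial ring. Write $V = F/K$, where $F = \bigoplus_{\alpha = 1}^r S\mathbf{e}_\alpha$ and the image $\theta_\alpha$ of $\mathbf{e}_\alpha$ is bihomogeneous. Order the monomials $z_0^az_1^bx^\gamma\mathbf{e}_\alpha$ lexicographically by
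$$(\deg,\ -b,\ -a,\ \alpha,\ \gamma_1, ..., \gamma_m).$$
This is a monomial order on $F$.
\vspace{0.2cm}

{\bf Lemma 3}. {\em $K$ has a finite Gr\"obner basis of homogeneous elements $\mu_\nu - t_\nu$ whose leading monomials $\mu_\nu$ involve neither $z_0$ nor $z_1$.}
\vspace{0.2cm}

{\em Proof}. Let $f \in K$ be homogeneous with leading monomial $\mu$. If $z_1$ divides $\mu$, then it divides $f$. In this case $f/z_1$ lies in $K$ and has leading monomial $\mu/z_1$. If $z_0$ divides $\mu$ but $z_1$ does not, then $f = z_0f' + z_1f''$ with $f'$ free of $z_1$. By the second fact above, $f' - z_1h \in K$ for some homogeneous $h$ with $\deg z_1h = \deg f'$. This element has leading monomial $\mu/z_0$. Hence no minimal generator of the initial module involves $z_0$ or $z_1$. $\square$
\vspace{0.2cm}

Call a Laurent monomial $z_0^az_1^bx^\gamma\mathbf{e}_\alpha$ ($a, b \in \mathbf{Z}$) {\em reduced} if no $\mu_\nu$ divides $x^\gamma\mathbf{e}_\alpha$. By Lemma 3, the reduced monomials with $a, b \geq 0$ form a $\mathbf{C}$-basis of $V$. Consequently all reduced monomials form a basis of $V'$, those with $b \geq 0$ form a basis of $V[1/z_0]$, and those with $a \geq 0$ form a basis of $V[1/z_1]$.

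Let $\Pi: V' \to V'$ be the linear map which fixes the reduced monomials with $b \geq 0$ and kills the others. It preserves the bigrading, it is the identity on $V[1/z_0]$, and it maps $V[1/z_1]$ into $V$.
\vspace{0.2cm}

(2.3) Let $\mathcal{H}$ be the Fr\'echet space of holomorphic vector fields on $N_{01}$. Lengths of vectors are measured by a fixed hermitian metric on $N$.
\vspace{0.2cm}

{\bf Proposition 1}. {\em The map $\Pi$ extends from the algebraic vector fields on $N_{01}$ to a continuous operator on $\mathcal{H}$ with the following properties.

(a) $\Pi$ preserves weights, is the identity on $\mathfrak{g}_k(L_0)$, and maps $\mathfrak{g}_k(L_1)$ into $\mathfrak{g}_k(L)$.

(b) For each $y \in L_{01}$ there are an increasing family of continuous seminorms $\Vert\cdot\Vert_\sigma$ $(0 \le \sigma \le 1)$ on $\mathcal{H}$, a neighbourhood $W$ of $y$ in $N_{01}$ and a constant $C$ such that}
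\begin{eqnarray}
\Vert \Pi\xi \Vert_\sigma & \le & \Vert \xi \Vert_\sigma, \label{proj}\\
\Vert [\xi,\eta] \Vert_\sigma & \le & C\delta^{-1}\Vert\xi\Vert_{\sigma+\delta}\Vert\eta\Vert_{\sigma+\delta} \qquad (0 < \delta \le 1 - \sigma), \label{bracket}\\
\sup_W |\xi| & \le & C\Vert\xi\Vert_{1/2}. \label{sup}
\end{eqnarray}

{\em Proof}. Put $S' = S[1/z_0z_1]$ and $F' = F[1/z_0z_1]$. Given positive numbers $\epsilon_0, \epsilon_1, \rho_i, \kappa_\alpha$, define
$$\Vert z_0^az_1^bx^\gamma \Vert_\sigma = \epsilon_0^a\epsilon_1^b\rho^\gamma e^{\sigma(|a|+|b|+|\gamma|)}, \qquad \Vert h\mathbf{e}_\alpha\Vert_\sigma = \kappa_\alpha\Vert h\Vert_\sigma.$$
Extend these to $\ell^1$-norms on $S'$ and $F'$. They are submultiplicative. Give $V'$ the quotient seminorms.

We now choose the constants. Let $d \geq 1$ bound $a + b + |\gamma|$ for all monomials occurring in the Gr\"obner basis. For $\lambda > 1$ put
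$$\rho_i = \lambda^{(d+1)^{m-i}}, \qquad \kappa_\alpha = \lambda^{\alpha(d+1)^m}.$$
A monomial of $t_\nu$ which is free of $z_0, z_1$ has lexicographically smaller $(\alpha,\gamma)$ than $\mu_\nu$. So its norm for $\sigma = 0$ is at most $\lambda^{-1}\Vert\mu_\nu\Vert_0$. The norms of the other monomials of $t_\nu$ tend to $0$ with $\epsilon_0, \epsilon_1$, while that of $\mu_\nu$ does not depend on $\epsilon_0, \epsilon_1$. Hence we can fix $\lambda$, and then $\epsilon > 0$, so that
$$\Vert t_\nu\Vert_0 \le e^{-d}\Vert\mu_\nu\Vert_0 \qquad \mbox{for all } \nu \mbox{ and all } \epsilon_0, \epsilon_1 < \epsilon.$$
As $\mu_\nu$ is free of $z_0, z_1$, it follows that $\Vert ht_\nu\Vert_\sigma \le \Vert h\mu_\nu\Vert_\sigma$ for every monomial $h \in S'$ and every $\sigma \in [0,1]$.

The division algorithm brings any element of $F'$ to its reduced form by finitely many replacements of a term $ch\mu_\nu$ with $cht_\nu$. No replacement increases the norm. Therefore the seminorm of an element of $V'$ equals the norm of its reduced form. This gives (\ref{proj}) on $V'$.

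The section $z_0$ identifies $V'$ with the algebraic vector fields on $N_{01}$ tensored with $\mathbf{C}[z_0^{\pm 1}]$. So $V'$ is a Lie algebra acting on $R[1/z_0z_1]$ by derivations. Lift each $\theta_\alpha$ to a derivation $D_\alpha$ of $S'$, and each $[\theta_\alpha,\theta_\beta]$ to an element $c_{\alpha\beta} \in F'$. For $f, g \in S'$, the bracket $[f\theta_\alpha, g\theta_\beta]$ is the image of
$$fD_\alpha(g)\mathbf{e}_\beta - gD_\beta(f)\mathbf{e}_\alpha + fg\,c_{\alpha\beta}.$$
Since $ne^{-\delta n} \le \delta^{-1}$ for $n \geq 0$, we have $\Vert D_\alpha g\Vert_\sigma \le \mathrm{const}\cdot\delta^{-1}\Vert g\Vert_{\sigma+\delta}$. This gives (\ref{bracket}) on $V'$.

Let $y \in L_{01}$ be given, and let $\tilde{y} \in \tilde{N}$ lie over $y$. The generators with $k > 0$ vanish at $\tilde{y}$, and the others have $j > 0$. After rescaling $\tilde{y}$ we may therefore assume that $|z_i(\tilde{y})| < \epsilon$ and $|x_i(\tilde{y})| < 1$ for all $i$. Take $\epsilon_i = |z_i(\tilde{y})|$. On a small neighbourhood of $\tilde{y}$, each monomial $h \in S'$ satisfies $|h| \le \Vert h\Vert_{1/2}$, and the $\theta_\alpha$ are bounded. If $W$ is the image of this neighbourhood in $N_{01}$, then (\ref{sup}) holds for algebraic vector fields.

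Next we show that there is a compact set $Q \subset N_{01}$ with
\begin{equation}
\Vert\xi\Vert_1 \le \mathrm{const}\cdot\sup_Q|\xi| \label{cont}
\end{equation}
for all algebraic vector fields $\xi$. The part $\tilde{N}_{01}$ of $\tilde{N}$ over $N_{01}$ is a closed submanifold of $\Omega = (\mathbf{C}^*)^2 \times \mathbf{C}^m$. By Cartan's Theorem B, the $\theta_\alpha$ define a surjection from $\mathcal{O}(\Omega)^r$ onto the holomorphic sections of our bundle on $\tilde{N}_{01}$, and its kernel is generated by the $\mu_\nu - t_\nu$. The norm $\Vert\cdot\Vert_1$, applied to Laurent expansions, is continuous on $\mathcal{O}(\Omega)^r$. By the open mapping theorem there is a compact $Q$ such that every $\xi$ has a preimage $f$ with $\Vert f\Vert_1 \le \mathrm{const}\cdot\sup_Q|\xi|$. If $f_0 \in F'$ is an algebraic preimage, then $f - f_0 = \sum h_\nu(\mu_\nu - t_\nu)$ with $h_\nu \in \mathcal{O}(\Omega)$. Truncating the Laurent series of the $h_\nu$ gives preimages in $F'$ whose norms tend to $\Vert f\Vert_1$. This proves (\ref{cont}).

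On a smooth affine variety the algebraic vector fields are dense in the holomorphic ones. So by (\ref{cont}) the seminorms extend continuously to $\mathcal{H}$. The map $\Pi$ does not depend on $y$. Applying (\ref{sup}), (\ref{proj}) and (\ref{cont}) for all $y \in L_{01}$ controls $\Pi\xi$ near $L_{01}$. Since $\Pi$ commutes with the scaling of the fibres, it controls $\Pi\xi$ on every compact subset of $N_{01}$. Thus $\Pi$ extends continuously to $\mathcal{H}$, and the three inequalities persist.

The extension still commutes with scaling, so it preserves weights. By density on $N_0$, it fixes all holomorphic vector fields on $N_0$. By density on $N_1$, it maps a holomorphic vector field on $N_1$ to a limit in $\mathcal{H}$ of vector fields defined on $N$. Such a limit extends across the divisor $N - N_{01}$ by the maximum principle. This proves (a). $\square$
\vspace{0.2cm}

(2.4) Let $\Phi: \hat{N} \to \hat{M}$ be given. We use it to identify the two copies of $L$. A Stein submanifold of a complex manifold has a neighbourhood biholomorphic to a neighbourhood of the zero section of its normal bundle (Docquier--Grauert and Siu; see [Fo, Theorem 3.3.3]). So for $i = 0, 1$ there is a biholomorphism $\psi_i$ from a neighbourhood of $L_i$ in $N_i$ onto a neighbourhood of $L_i$ in $M$ which is the identity on $L_i$. After composing with a bundle automorphism, we may assume that $\psi_i$ and $\Phi$ induce the same map of normal bundles.

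For $\Psi \in \Phi \circ \mathcal{G}(L)$ we have $\Psi^{-1}\psi_i \in \mathcal{G}(L_i)$. Write
$$(\Psi^{-1}\psi_0)_*E = E + u, \qquad (\Psi^{-1}\psi_1)_*E = E + u',$$
with $u \in \mathfrak{g}(L_0)$ and $u' \in \mathfrak{g}(L_1)$. If we replace $\Psi$ by $\Psi\circ\exp(h)$ with $h \in \mathfrak{g}_k(L)$, then $u'_k$ becomes $u'_k - kh$, and the components of lower weight do not change. By Proposition 1 (a) we may take $h = \Pi(u'_k)/k$, and then the new $u'_k$ is killed by $\Pi$. Doing this for $k = 1, 2, ...$ in turn, we obtain a formal isomorphism
$$\Psi = \Phi\circ\exp(h_1)\circ\exp(h_2)\circ\cdots, \qquad h_k \in \mathfrak{g}_k(L),$$
for which $\Pi u' = 0$. Here $\Pi$ is applied weight by weight.

It suffices to prove that this $\Psi$ converges. In that case it is a biholomorphism between neighbourhoods of the compact set $L$. Each $\exp(h_k)$ is holomorphic near $L$, and $\Psi\circ\exp(-h_\ell)\circ\cdots\circ\exp(-h_1)$ agrees with $\Phi$ to order $\ell$.

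Put $a = \Psi^{-1}\psi_0$, and define $v = \sum_{s \geq 1}v_s \in \mathfrak{g}(L_{01})$ by $(\psi_0^{-1}\psi_1)_*E = E + v$. This $v$ is holomorphic near $L_{01}$. On $L_{01}$ we have $E + u' = a_*(E + v)$, that is, $u' = u + a_*v$. Since $\Pi u = u$ and $\Pi u' = 0$, we get
\begin{equation}
u = -\Pi(a_*v). \label{fixed}
\end{equation}

(2.5) Let $Y_{s,k}$ be the component of weight $s + k$ of $a_*v_s$, so that $Y_{s,0} = v_s$. Applying $a_*$ to $[E,v_s] = sv_s$ gives $[E + u, a_*v_s] = s\,a_*v_s$. This identity and (\ref{fixed}) read
\begin{equation}
kY_{s,k} = -\sum_{l=1}^k [u_l, Y_{s,k-l}], \qquad u_n = -\Pi\sum_{s+k=n}Y_{s,k}. \label{rec}
\end{equation}

Fix $y \in L_{01}$ and take the seminorms of Proposition 1 (b). For $k \geq 0$ put
$$\langle\xi\rangle_k = \sup_{0 \le \sigma < 1}(1-\sigma)^k\Vert\xi\Vert_\sigma.$$
These numbers are finite and do not increase with $k$. Let $i, j \geq 0$ and $k = i + j + 1$. Using (\ref{bracket}) with $\delta = (1-\sigma)/(k+1)$, we find
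\begin{equation}
\langle[\xi,\eta]\rangle_k \le Ck\,(1 + 1/k)^k\langle\xi\rangle_i\langle\eta\rangle_j \le 3Ck\,\langle\xi\rangle_i\langle\eta\rangle_j. \label{nag}
\end{equation}

Put $w_n = \sum_{s+k=n}\langle Y_{s,k}\rangle_k$. In this sum $k \le n-1$, so (\ref{proj}) and (\ref{rec}) give $\langle u_n\rangle_{n-1} \le w_n$. Now apply (\ref{nag}) to the first equation of (\ref{rec}), with $i = l-1$ and $j = k-l$. The factor $k$ cancels, and for $k \geq 1$ we obtain
$$\langle Y_{s,k}\rangle_k \le 3C\sum_{l=1}^k w_l\,\langle Y_{s,k-l}\rangle_{k-l}.$$

The pull-back of $v$ under scaling by $t$ is $\sum t^sv_s$, and for small $|t|$ it is defined on the compact set $Q$ of (\ref{cont}). So Cauchy's inequalities give $\langle v_s\rangle_0 \le \Vert v_s\Vert_1 \le c^s$ for some $c$. Summing over $s + k = n$, we arrive at
$$w_n \le c^n + 3C\sum_{l=1}^{n-1}w_lw_{n-l}.$$
Hence $\sum w_nt^n$ is majorized by the solution $f(t)$ of
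$$f = \frac{ct}{1-ct} + 3Cf^2, \qquad f(0) = 0,$$
which is holomorphic near $t = 0$. Thus $w_n \le c_1^n$ for some $c_1$, and (\ref{sup}) gives
$$\sup_W|u_n| \le C\,2^{n-1}c_1^n.$$
Since $u_n$ has weight $n$, the series $u$ converges at $y$.

By Lemma 1, $a$ converges at every point of $L_{01}$, and so does $\Psi = \psi_0a^{-1}$. Applying Lemma 2 to the pull-backs under $\Psi$ of local coordinates on $M$, we see that $\Psi$ converges at every point of $L$. Theorem 2 is proved.
\vspace{0.2cm}

\begin{center}
{\bf \S 3. Proof of Theorem 1}.
\end{center}

Throughout, $I$ is the ideal sheaf of a Lagrangian submanifold $L \subset M$. The symplectic form identifies the normal bundle with $T^*L$, so $I^k/I^{k+1} = \mathrm{Sym}^k\Theta_L$. We say that a $1$-form {\em vanishes along} $L$ if it is zero at each point of $L$ as a section of $T^*M$. If such a form is closed, it equals $df$ near $L$ for a unique section $f$ of $I^2$.
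\vspace{0.2cm}

(3.1) We begin with the symplectic form on a tubular neighbourhood.
\vspace{0.2cm}

{\bf Lemma 4}. {\em Let $\omega$ be a holomorphic symplectic form near the zero section $L$ of a vector bundle $N$, and suppose that $L$ is Lagrangian. Then this embedding is standard.}
\vspace{0.2cm}

{\em Proof}. Expand $\omega = \sum_{k \geq 1}\omega_k$ according to weight. Each $\omega_k$ is closed, so $k\omega_k = d(E \rfloor \omega_k)$. The form $E \rfloor \omega_1 = \sum a_{ij}(q)p_i\,dq_j$ is the pull-back of the tautological $1$-form under a bundle map $N \to T^*L$. This map is an isomorphism because $\omega$ is nondegenerate along $L$.

For $0 \le t \le 1$ the forms $\omega^{(t)} = \sum t^{k-1}\omega_k$ are nondegenerate near $L$. We have $\frac{d}{dt}\omega^{(t)} = d\beta_t$, where
$$\beta_t = \sum_{k \geq 2}\frac{k-1}{k}\,t^{k-2}\,E \rfloor \omega_k.$$
Define $X_t$ by $X_t \rfloor \omega^{(t)} = -\beta_t$. Since $\beta_t$ vanishes along $L$, the flow $\phi_t$ of $X_t$ exists near $L$ up to time $1$ and fixes $L$. It satisfies $\phi_1^*\omega = \omega_1$. $\square$
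\vspace{0.2cm}

(3.2) We prove (3). Cover $L$ by finitely many Stein open sets $U_i$, each contained in a Darboux chart $(q,p)$ with $L = \{p = 0\}$. Let $\lambda_i = \sum p\,dq$ be the primitive of $\omega$ in the $i$-th chart. Then $\lambda_i - \lambda_j = df_{ij}$ for a cocycle $\{f_{ij}\}$ with values in $I^2$.

By hypothesis $H^1(L, I^k/I^{k+1}) = 0$ for all $k \geq 2$. Solving order by order, we find formal functions $f_i \in \hat{I}^2(U_i)$ with $f_{ij} = f_i - f_j$. The forms $\lambda_i - df_i$ glue to a formal $1$-form $\lambda$. Define a formal vector field $Z$ by $Z \rfloor \omega = \lambda$. In each chart, $Z$ is $\sum p\,\partial/\partial p$ plus terms of positive weight. So it preserves $\hat{I}$ and acts on $I^k/I^{k+1}$ as multiplication by $k$.

It follows that $Z - k$ is bijective on $\hat{I}^{k+1}$. Hence every local section of $I^k/I^{k+1}$ has a unique lift $f \in \hat{I}^k$ with $Zf = kf$. By uniqueness the lifts are compatible with restriction and multiplication. They define an isomorphism $\prod_k\mathrm{Sym}^k\Theta_L \cong \hat{\mathcal{O}}_M$, that is, an isomorphism of the formal neighbourhoods of $L$ in $T^*L$ and in $M$. By Theorem 2, $L$ has a holomorphic tubular neighbourhood in $M$. By Lemma 4 the embedding is standard. This proves (3).
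\vspace{0.2cm}

(3.3) Flag varieties belong to the following larger class.
\vspace{0.2cm}

{\bf Proposition 2}. {\em Let $Y$ be a smooth variety with trivial canonical bundle and with a projective birational morphism onto an affine variety $X$. Let $L$ be a projective manifold such that $T^*L$ is a Zariski open subset of $Y$ whose complement has codimension $\geq 3$. Then $L$ has the Weinstein property.}
\vspace{0.2cm}

{\em Proof}. By the Grauert--Riemenschneider theorem [GR], $H^1(Y,\mathcal{O}_Y) = H^1(Y,K_Y) = 0$. The assumption on the codimension gives
$$\bigoplus_k H^1(L,\mathrm{Sym}^k\Theta_L) = H^1(T^*L,\mathcal{O}) = H^1(Y,\mathcal{O}_Y) = 0.$$

Let $A$ be ample on $L$, and extend its pull-back to a line bundle $\mathcal{A}$ on $Y$. Then $R = \bigoplus_{j \in \mathbf{Z}}H^0(Y,\mathcal{A}^j)$. We use [BCHM, Theorem 1.2]: if $(Y,\Delta)$ is a klt pair with rational coefficients, projective over $X$, and $K_Y + \Delta$ is big over $X$, then its relative log canonical ring is finitely generated.

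As $Y \to X$ is birational and $X$ is affine, every divisor on $Y$ is big over $X$, and $\mathcal{A} \cong \mathcal{O}(D)$ for an effective divisor $D$. Take $\Delta = D/n$ with $n$ large and pass to a Veronese subring. We see that $\bigoplus_{j \geq 0}H^0(Y,\mathcal{A}^j)$ is finitely generated. The same argument applies to $\mathcal{A}^{-1}$. So (FG) holds, and we can apply (3). $\square$
\vspace{0.2cm}

For $L = G/P$ take $Y = T^*(G/P)$. Its moment map is projective, and it is generically finite onto its image by Richardson's theorem [Ri]. The Stein factorization provides $X$. Thus $G/P$ has the Weinstein property.
\vspace{0.2cm}

(3.4) To show that an embedding is not standard we use the following observation.
\vspace{0.2cm}

(*) If $L \subset (M,\omega)$ is standard, then $\omega$ has a holomorphic primitive near $L$ which vanishes along $L$.
\vspace{0.2cm}

By [BR], a compact homogeneous K\"ahler manifold is a product $B \times G/P$, where $B = \mathbf{C}^g/\Gamma$ is a complex torus. Suppose that $g > 0$. Let $\Gamma$ act on $\mathbf{C}^g \times \{|p| < \delta\}$ by
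$$\gamma\cdot(q,p) = (q + \gamma + (2\bar{\gamma}_1p_1, 0, ..., 0),\ p).$$
For small $\delta$ this action is free and properly discontinuous. With $\lambda = \sum p_i\,dq_i$ we have $\gamma^*\lambda = \lambda + \bar{\gamma}_1\,d(p_1^2)$. So the quotient $M_B$ is symplectic, and it contains $B = \{p = 0\}$ as a Lagrangian submanifold.

Assume that $B \times G/P \subset M_B \times T^*(G/P)$ is standard. Restrict the primitive of (*) to $M_B \times \{\mbox{a point of } G/P\}$. On the covering space it has the form $\lambda - df$, with $f \in I^2$ and $\gamma^*f - f = \bar{\gamma}_1p_1^2$. The coefficient $c(q)$ of $p_1^2$ in $f$ then satisfies $c(q+\gamma) - c(q) = \bar{\gamma}_1$. So $dc$ is periodic, hence constant. This makes $q \mapsto \bar{q}_1$ complex linear, which is absurd. The proof of (1) is complete.
\vspace{0.2cm}

(3.5) Let $L$ be a smooth projective toric variety with torus $T$ and cocharacter lattice $\Lambda$. Let $v_i \in \Lambda$ be the primitive generators of the rays, and let $D_i$ be the corresponding divisors. An element of $\Lambda$ defines a vector field on $L$, and so a fibrewise linear function on $T^*L$. Put $\mathcal{S} = \mathrm{Sym}(\Lambda\otimes\mathbf{C})$. The regular functions on $T^*T$ form the ring $\bigoplus_{u \in \Lambda^*}\chi^u\mathcal{S}$.

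In the coordinates $(q,p)$ attached to a maximal cone, the generators of that cone are the functions $q_ip_i$. Hence, for $0 \ne f \in \mathcal{S}$, the order of $\chi^uf$ along the divisor over $D_i$ is
\begin{equation}
\langle u,v_i\rangle + (\mbox{the multiplicity of $v_i$ as a factor of $f$}). \label{ord}
\end{equation}

We first check (FG), which also follows from [HS, Theorem 5.9]. Let $A = \mathcal{O}(\sum d_iD_i)$ be ample, and let $l_1, ..., l_s$ be the distinct $v_i$ up to sign. By (\ref{ord}), $R$ is spanned over $\mathcal{S}$ by the elements $\chi^u\prod_h l_h^{n_h}$, placed in degree $j$, for which
$$n_h \geq 0, \qquad n_h + \langle u,v_i\rangle + jd_i \geq 0 \quad \mbox{whenever } v_i = \pm l_h.$$
These $(u,j,n)$ are the lattice points of a rational polyhedral cone. By Gordan's lemma they form a finitely generated monoid, so $R$ is finitely generated.

Fix $u \in \Lambda^*$ and put
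$$J = \{i : \langle u,v_i\rangle < 0\}, \qquad h_i = v_i^{-\langle u,v_i\rangle} \quad (i \in J).$$
The $v_i$ with $i \in J$ lie in an open half-space. So no two are opposite, and the $h_i$ are pairwise coprime. By (\ref{ord}), $\chi^uf$ is regular over the affine chart of a cone $\sigma$ if and only if $f$ is divisible by $h_\sigma := \prod_{i \in J,\, v_i \in \sigma}h_i$.
\vspace{0.2cm}

(3.6) Suppose that any two rays which are not opposite span a cone. We show that $H^1(T^*L,\mathcal{O}) = 0$. Then (3) gives the Weinstein property.

Any two $v_i$ with $i \in J$ span a cone. Any three of them are linearly independent. Otherwise they would lie in an open half-plane, and one would be interior to the cone spanned by the other two.

For the covering by maximal cones, the $u$-component of a \v{C}ech cocycle is a cocycle $\{c_{\sigma\tau}\}$ with $c_{\sigma\tau} \in h_{\sigma\cap\tau}\mathcal{S}$. Fixing a cone $\tau_0$ and putting $f_\sigma = c_{\sigma\tau_0}$, we get $c_{\sigma\tau} = f_\sigma - f_\tau$. For $i \in J$, the class of $f_\sigma$ modulo $h_i$ is the same for all $\sigma$ containing $v_i$. Let $f_i \in \mathcal{S}$ represent it. Since $v_i$ and $v_j$ lie in a common cone, $f_i \equiv f_j$ modulo $(h_i,h_j)$.

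It is enough to find $f \in \mathcal{S}$ with $f \equiv f_i$ modulo $h_i$ for all $i \in J$. For then $f_\sigma - f \in h_\sigma\mathcal{S}$, and the cocycle is a coboundary. Number $J$ as $1, 2, ...$, and assume that $f$ satisfies the congruences for $i < l$. Then $f - f_l \in (h_i,h_l)$ for every $i < l$. By linear independence, $h_i$ is a nonzerodivisor modulo $(h_j,h_l)$ for distinct $i, j, l$. Therefore
$$\bigcap_{i<l}(h_i,h_l) = (h_1\cdots h_{l-1},\ h_l).$$
So we can change $f$ by a multiple of $h_1\cdots h_{l-1}$ to satisfy the $l$-th congruence as well. By induction the required $f$ exists.
\vspace{0.2cm}

(3.7) Conversely, suppose that $v_1$ and $v_2$ are not opposite and do not span a cone. Then they are linearly independent, and $L = U_1 \cup U_2$ with $U_i = L - D_i$. Choose $u$ with $\langle u,v_i\rangle \le -2$ for $i = 1, 2$, and put
$$H = \prod_{i \in J - \{1,2\}}h_i, \qquad g = \chi^u\,H\,\frac{h_1}{v_1}\,\frac{h_2}{v_2}.$$
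This is a regular function on $T^*(U_1 \cap U_2)$, homogeneous of some degree $k \geq 2$ on the fibres.

The function $g$ is not a difference of holomorphic sections of $\mathrm{Sym}^k\Theta_L$ over $U_1$ and over $U_2$. Indeed, by averaging over the compact torus we could replace these sections by their $u$-components. By (\ref{ord}) those lie in $\chi^uHh_2\mathcal{S}$ and in $\chi^uHh_1\mathcal{S}$. But $(h_1/v_1)(h_2/v_2) \notin (h_1,h_2)$.

Let $\lambda$ be the tautological $1$-form, and define $X$ by $X \rfloor d\lambda = -dg$. This vector field has weight $k - 1$. Its time-one flow $\phi$ is defined near $U_1 \cap U_2$ and fixes $U_1 \cap U_2$ pointwise. From $L_X\lambda = (k-1)\,dg$ and $Xg = 0$ we get
$$\phi^*\lambda = \lambda + (k-1)\,dg.$$

Glue $T^*U_1$ to $T^*U_2$ by $\phi$. We do so along an open neighbourhood of $U_1 \cap U_2$ on which $\mathrm{dist}(\phi(\xi),\xi) \le \mathrm{dist}(\xi,L)^{1/2}$ for a fixed Riemannian metric on $T^*L$. Then distinct points of $L$ have disjoint neighbourhoods in the glued space. The pairs of distinct points which cannot be separated form a closed set, and $L$ is compact. So $L$ has a Hausdorff neighbourhood $M$. This is a symplectic manifold containing $L$ as a Lagrangian submanifold.

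If this embedding were standard, the primitive of (*) would be $\lambda - df_i$ in the $i$-th chart, with $f_i \in I^2$. Then
$$(k-1)g = \phi^*f_2 - f_1.$$
The function $\phi^*f_2 - f_2$ has only terms of degree $\geq k+1$. Comparing the terms of degree $k$ expresses $g$ as a difference of holomorphic sections over $U_2$ and $U_1$, a contradiction. This proves (2), and with it Theorem 1.
\vspace{0.5cm}

\begin{center}
{\bf References}
\end{center}

[AV] Amerik, E., Verbitsky, M.: Normal form of bimeromorphically contractible holomorphic Lagrangian submanifolds, arXiv:2311.04360
\vspace{0.1cm}

[Ar] Arnold, V. I.: Bifurcations of invariant manifolds of differential equations and normal forms of neighborhoods of elliptic curves, Funct. Anal. Appl. {\bf 10} (1976), 249 - 259
\vspace{0.1cm}

[BS] Bayer, D., Stillman, M.: A criterion for detecting $m$-regularity, Invent. Math. {\bf 87} (1987), 1 - 11
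\vspace{0.1cm}

[BCHM] Birkar, C., Cascini, P., Hacon, C., McKernan, J.: Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf 23} (2010), 405 - 468
\vspace{0.1cm}

[BR] Borel, A., Remmert, R.: \"Uber kompakte homogene K\"ahlersche Mannigfaltigkeiten, Math. Ann. {\bf 145} (1962), 429 - 439
\vspace{0.1cm}

[BLM] Bursztyn, H., Lima, H., Meinrenken, E.: Splitting theorems for Poisson and related structures, J. Reine Angew. Math. {\bf 754} (2019), 281 - 312
\vspace{0.1cm}

[CG] Commichau, M., Grauert, H.: Das formale Prinzip f\"ur kompakte komplexe Untermannigfaltigkeiten mit 1-positivem Normalenb\"undel, Ann. of Math. Stud. {\bf 100} (1981), 101 - 126
\vspace{0.1cm}

[Fo] Forstneri\v{c}, F.: Stein manifolds and holomorphic mappings, 2nd edition, Springer (2017)
\vspace{0.1cm}

[GS] Gong, X., Stolovitch, L.: Equivalence of neighborhoods of embedded compact complex manifolds and higher codimension foliations, Arnold Math. J. {\bf 8} (2022), 61 - 145
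\vspace{0.1cm}

[Gr 1] Grauert, H.: \"Uber Modifikationen und exzeptionelle analytische Mengen, Math. Ann. {\bf 146} (1962), 331 - 368
\vspace{0.1cm}

[Gr 2] Grauert, H.: \"Uber die Deformation isolierter Singularit\"aten analytischer Mengen, Invent. Math. {\bf 15} (1972), 171 - 198
\vspace{0.1cm}

[GR] Grauert, H., Riemenschneider, O.: Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen, Invent. Math. {\bf 11} (1970), 263 - 292
\vspace{0.1cm}

[HS] Hausen, J., S\"u\ss, H.: The Cox ring of an algebraic variety with torus action, Adv. Math. {\bf 225} (2010), 977 - 1012
\vspace{0.1cm}

[Hw] Hwang, J.-M.: An application of Cartan's equivalence method to Hirschowitz's conjecture on the formal principle, Ann. of Math. {\bf 189} (2019), 979 - 1000
\vspace{0.1cm}

[KR] Kapustin, A., Rozansky, L.: Three-dimensional topological field theory and symplectic algebraic geometry II, Commun. Number Theory Phys. {\bf 4} (2010), 463 - 549
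\vspace{0.1cm}

[Me] Meinrenken, E.: Euler-like vector fields, normal forms, and isotropic embeddings, Indag. Math. {\bf 32} (2021), 224 - 245
\vspace{0.1cm}

[Nag] Nagumo, M.: \"Uber das Anfangswertproblem partieller Differentialgleichungen, Japan. J. Math. {\bf 18} (1942), 41 - 47
\vspace{0.1cm}

[Nam] Namikawa, Y.: Towards a characterization of toric hyperk\"ahler varieties among symplectic singularities II, arXiv:2603.27454
\vspace{0.1cm}

[Ri] Richardson, R. W.: Conjugacy classes in parabolic subgroups of semisimple algebraic groups, Bull. London Math. Soc. {\bf 6} (1974), 21 - 24
\vspace{0.1cm}

[We] Weinstein, A.: Symplectic manifolds and their Lagrangian submanifolds, Adv. Math. {\bf 6} (1971), 329 - 346

\end{document}
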